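# Holomorphic representations for compact quantum groups: the Segal–Bargmann transform and its discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Segal–Bargmann transform for the deformation $K_q$, $q=e^{-h}$, of any compact simple Lie group $K$. It sends $L^2(K_q)$ to holomorphic functions on the complex quantum group. We determine all times $t$ at which some positive weight makes it unitary. Classically every $t>0$ is allowed. In the quantum case the allowed times form the half-line $t\ge h$, with one family of exceptions: the orthogonal and symplectic groups also have a discrete series $t=(1-1/m)h$. The weights are given explicitly. Those of the discrete series are graded multiplicities in a fermionic Fock space.

## 1. Introduction

The method of orbits suggests that representations of a quantum group should act on holomorphic or antiholomorphic functions, with a scalar product given by integration. For a single irreducible representation this programme was pursued with the help of quantum coherent states in [9]. Šťovíček [15] treated the series $B_l$, $C_l$, $D_l$, with highest weights that are multiples of a fundamental weight. His construction starts from a triangular matrix $\Lambda$ and the positive matrix $M=\Lambda^*\Lambda$.

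Classically, all irreducible representations can be handled at once. Hall's Segal–Bargmann transform [7] applies the heat operator for a time $t>0$ and continues the result analytically. It maps $L^2(K)$ unitarily onto the holomorphic functions on $K_{\Bbb C}$ that are square integrable for a heat kernel measure. This is the geometric quantization of $T^*K$, with $t$ as Planck's constant [8].

The quantum group $K_q$ also has a complexification [13, 16, 12], and its radial part is described by the same matrix $M$. We know of no earlier quantum group version of Hall's theorem. The $q$-deformed transform of [2] concerns $q$-Gaussian variables, a different deformation.

Our aim is to construct the transform for $K_q$ and to decide exactly when it is unitary. There are now two Planck constants, $t$ and $h$, and they cannot be chosen independently. We prove (Theorem 6.2) that a positive weight making the transform unitary exists precisely in the following cases:

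$$
\begin{aligned}
&t\ge h, && K\ \text{arbitrary};\\
&t=(1-1/m)\,h,\quad m=2,3,4,\dots, && K=SO(2l+1);\\
&t=(1-1/m)\,h,\quad m=3,5,7,\dots, && K=Sp(l)\ \text{or}\ SO(2l).
\end{aligned}
$$

A half-line together with a discrete set is familiar from the Wallach set of the holomorphic discrete series [14]. Here the mechanism is different. Below $t=h$ a weight can exist only if one theta divisor is contained in another. This forces the weight lattice to be cubic, which singles out the orthogonal and symplectic groups.

Several ingredients are known. The reduction to a radial moment problem follows Hall [7], and the orbital formula of Section 3 is the quantum analogue of Lassalle's [11]. The weight at $t=h$ comes from Kostant's Gaussian identity, see [6]. The Gaussian sum in Lemma 4.1 is the Weyl character case of identities of Cherednik [3]. In rank one it is related to the discrete solutions of the Stieltjes–Wigert moment problem [4]. What is new here is the transform, the threshold $t=h$, the discrete series, and the proof that the list is complete.

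Section 2 fixes the notation. Section 3 defines the transform and reduces its unitarity to a moment problem on the dominant weights. Section 4 solves that problem for $t\ge h$. Section 5 derives the obstruction for $t<h$. Section 6 constructs the discrete series and states the final result. Section 7 contains some comments.

## 2. Preliminaries

Let $K$ be a compact connected Lie group of rank $l$ with simple Lie algebra. It need not be simply connected. Let $P$ be the character lattice of a maximal torus, $P^+$ the set of dominant elements, $W$ the Weyl group and $\rho$ the half-sum of the positive roots.

The space $E=P\otimes\Bbb R$ carries a $W$-invariant scalar product, extended bilinearly to $E_{\Bbb C}$. The dual lattice is $P^\vee$. Put

$$
P_\rho=P+\rho,\qquad \lambda^*=-w_0\lambda,\qquad C(\lambda)=|\lambda+\rho|^2-|\rho|^2=C(\lambda^*). \tag{2.1}
$$

The set $P_\rho$ is $W$-stable. Each of its points is either fixed by a reflection or equal to $w(\mu+\rho)$ for unique $w\in W$ and $\mu\in P^+$.

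We fix $q=e^{-h}$ with $h>0$. Rescaling the scalar product amounts to rescaling $h$ and $t$ by the same factor, so its normalization is immaterial.

Characters are regarded as functions on $E_{\Bbb C}$. Thus $\chi_\lambda(z)=\sum_\beta e^{(\beta,z)}$, where $\beta$ runs over the weights of $V_\lambda$ with multiplicity. Set

$$
\delta(z)=\sum_w \operatorname{sgn}(w)e^{(w\rho,z)},\qquad
A(x,y)=\sum_w \operatorname{sgn}(w)e^{2h(wx,y)},\qquad D(x)=\delta(2hx). \tag{2.2}
$$

Weyl's formulas give

$$
D(x)=\prod_{\alpha>0}2\sinh h(\alpha,x),\qquad \chi_\lambda(2hs)=\frac{A(\lambda+\rho,s)}{D(s)}.
$$

The quantum dimension is $d_\lambda=\chi_\lambda(2h\rho)=D(\lambda+\rho)/D(\rho)$. For $\lambda,\mu\in P^+$ define

$$
\varphi_\lambda(\mu)=\frac{\chi_\lambda(2h(\mu+\rho))}{d_\lambda}
=\frac{A(\lambda+\rho,\mu+\rho)\,D(\rho)}{D(\lambda+\rho)\,D(\mu+\rho)}=\varphi_\mu(\lambda). \tag{2.3}
$$

Isolating the highest weight in $\chi_\lambda$, we get

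$$
d_\lambda^{-1}e^{2h(\lambda,\mu+\rho)}\le\varphi_\lambda(\mu)\le e^{2h(\lambda,\mu)},\qquad \log d_\lambda=O(|\lambda|). \tag{2.4}
$$

For the deformed enveloping algebra $\mathcal U$, with its compact $*$-structure, we use the conventions of [16]. Its irreducible $*$-representations $V_\lambda$, $\lambda\in P^+$, are given orthonormal bases of weight vectors. We need the following standard properties of the universal R-matrix [5, 16].

1. $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$ and $R^*=R_{21}$.
2. For weight vectors $v,v'$ of weights $\beta,\beta'$ one has $R(v\otimes v')=q^{(\beta,\beta')}v\otimes v'$, provided that $v$ is a highest or $v'$ is a lowest weight vector.
3. $R_{21}R$ commutes with the action of $\mathcal U$ on $V_\lambda\otimes V_\mu$. Hence its partial quantum traces are scalars. They are taken with $q^{-2\rho}$ in the first factor and with $q^{2\rho}$ in the second.

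Here $q^{\pm2\rho}$ acts on vectors of weight $\beta$ by $q^{\pm2(\rho,\beta)}$. On $\operatorname{End}V_\mu$ we use the state

$$
\tau_\mu(X)=d_\mu^{-1}\operatorname{tr}(Xq^{2\rho}).
$$

The Hopf $*$-algebra of polynomial functions on $K_q$ is $\mathcal A=\bigoplus_{\lambda\in P^+}\mathcal A_\lambda$, with product dual to $\Delta$. The space $\mathcal A_\lambda$ is spanned by the entries of the unitary matrix $u^\lambda$ of matrix coefficients of $V_\lambda$. The Haar state $\eta$ satisfies the orthogonality relations

$$
\eta\big((u^\lambda_{ik})^*u^{\lambda'}_{i'k'}\big)=\delta_{\lambda\lambda'}\,\delta_{kk'}\,c^\lambda_{ii'}, \tag{2.5}
$$

where $c^\lambda_{ii'}$ does not depend on $k$. The space $L^2(K_q)$ is the completion of $\mathcal A$ in the norm $\|f\|^2=\eta(f^*f)$. We write $f_\lambda$ for the component of $f$ in $\mathcal A_\lambda$.

## 3. Holomorphic functions on the complex quantum group

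The complexification of $K_q$ is described through its Iwasawa decomposition [13, 16, 12]. Functions on it are elements of the $*$-algebra

$$
\mathcal B=\prod_{\mu\in P^+}\mathcal A\otimes\operatorname{End}V_\mu . \tag{3.1}
$$

The second factors together form the functions on the quantized solvable group $AN$. Each $\operatorname{End}V_\mu$ is a quantized dressing orbit. The block labelled by $\mu$ is the analogue of a double coset of $K$ in $K_{\Bbb C}$.

Let $\Lambda^\lambda$ be the triangular matrix whose $\mu$-component is $R$ acting on $V_\lambda\otimes V_\mu$, read as a matrix with entries in $\operatorname{End}V_\mu$. Put

$$
T^\lambda_{ij}=\sum_k u^\lambda_{ik}\otimes\Lambda^\lambda_{kj},\qquad M^\lambda=(\Lambda^\lambda)^*\Lambda^\lambda. \tag{3.2}
$$

Then $(T^\lambda)^*T^\lambda=1\otimes M^\lambda$. The $\mu$-component of $M^\lambda$ is $R_{21}R$ acting on $V_\lambda\otimes V_\mu$. For the vector representation, $M^\lambda$ is the matrix $M$ of [15], up to conventions.

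By property 1, the linear map

$$
\mathcal A\to\mathcal B,\qquad f\mapsto\hat f,\qquad \hat u^\lambda_{ij}=T^\lambda_{ij},
$$

is an algebra homomorphism. It is the holomorphic continuation, and its image consists of the *holomorphic polynomials*. Their adjoints are the antiholomorphic polynomials.

**Lemma 3.1.** *Let $\beta_j$ be the weight of the $j$-th basis vector of $V_\lambda$. In $\operatorname{End}V_\mu$ one has*

$$
\tau_\mu(M^\lambda_{jj'})=\varphi_{\lambda^*}(\mu)\,\delta_{jj'},\qquad
\sum_j q^{-2(\rho,\beta_j)}M^\lambda_{jj}=d_\lambda\,\varphi_{\lambda^*}(\mu)\cdot1 . \tag{3.3}
$$

*Proof.* Both partial traces are scalars by property 3. We compute them with property 2 and the equality $R_{21}R=R^*R$.

Evaluate the first trace on the highest weight vector of $V_\lambda$. Summing over the weights $\beta$ of $V_\mu$ gives

$$
d_\mu^{-1}\sum_\beta q^{2(\lambda+\rho,\beta)}=\varphi_\mu(\lambda^*)=\varphi_{\lambda^*}(\mu).
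$$

Evaluate the second trace on the lowest weight vector of $V_\mu$. This gives

$$
\sum_j q^{2(\beta_j,\,w_0\mu-\rho)}=\chi_\lambda(-2h(\mu+\rho))=d_\lambda\varphi_{\lambda^*}(\mu).\qquad\square
$$

The functional $\eta\otimes\tau_\mu$ is the normalized integral over the $\mu$-th double coset. Write $\|F\|_\mu^2=(\eta\otimes\tau_\mu)(F^*F)$.

**Proposition 3.2.** *For $f\in\mathcal A$ and $\mu\in P^+$,*

$$
\|\hat f\|_\mu^2=\sum_\lambda\varphi_{\lambda^*}(\mu)\,\|f_\lambda\|^2 . \tag{3.4}
$$

*Proof.* By (2.5) and (3.3),

$$
(\eta\otimes\tau_\mu)\big((T^\lambda_{ij})^*T^{\lambda'}_{i'j'}\big)
=\delta_{\lambda\lambda'}\,c^\lambda_{ii'}\,\tau_\mu(M^\lambda_{jj'})
=\varphi_{\lambda^*}(\mu)\,\eta\big((u^\lambda_{ij})^*u^{\lambda'}_{i'j'}\big).\qquad\square
$$

An *entire function* is a series $F=\sum_\lambda\hat f_\lambda$, $f_\lambda\in\mathcal A_\lambda$, which converges in each of the norms $\|\cdot\|_\mu$. By (3.4) and (2.4), this means that $\|f_\lambda\|=O(e^{-r|\lambda|})$ for every $r>0$. Formula (3.4) extends to entire functions.

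For $\nu:P^+\to[0,\infty)$, let $\mathcal H(\nu)$ be the space of entire functions with

$$
\|F\|_\nu^2=\sum_\mu\nu(\mu)\,\|F\|_\mu^2<\infty .
$$

**Definition 3.3.** The *Segal–Bargmann transform* at time $t>0$ sends $f\in L^2(K_q)$ to the entire function

$$
S_tf=\sum_\lambda e^{-tC(\lambda)/2}\,\hat f_\lambda . \tag{3.5}
$$

A *weight* is a sum $\omega=\sum_\mu\omega_\mu$ of arbitrary positive functionals on the blocks of (3.1). It is called *radial* if $\omega_\mu=\nu(\mu)\,\eta\otimes\tau_\mu$ for some $\nu\ge0$. The time $t$ is *admissible* if there is a weight such that

$$
\omega\big((S_tf)^*S_tf\big)=\|f\|^2\quad\text{for all }f\in\mathcal A. \tag{3.6}
$$

**Proposition 3.4.** *The time $t$ is admissible if and only if there is $\nu:P^+\to[0,\infty)$ with*

$$
\sum_{\mu\in P^+}\nu(\mu)\,\varphi_\lambda(\mu)=e^{tC(\lambda)}\quad\text{for all }\lambda\in P^+ . \tag{3.7}
$$

*For each such $\nu$, the transform $S_t$ is a unitary map from $L^2(K_q)$ onto $\mathcal H(\nu)$. Moreover, if $\omega$ satisfies (3.6), then $\nu(\mu)=\omega_\mu(1)$ satisfies (3.7).*

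*Proof.* Suppose that $\nu$ satisfies (3.7). All terms being nonnegative, (3.4) gives

$$
\|F\|_\nu^2=\sum_\lambda e^{tC(\lambda)}\|f_\lambda\|^2
$$

for every entire function $F=\sum\hat f_\lambda$. Hence $S_t$ is isometric and its image is all of $\mathcal H(\nu)$.

Conversely, suppose that (3.6) holds, and put $\nu(\mu)=\omega_\mu(1)$. Apply $\omega$ to

$$
\sum_{i,j}q^{-2(\rho,\beta_j)}\,(T^\lambda_{ij})^*T^\lambda_{ij}.
$$

By (3.3) the result is $d_\lambda\sum_\mu\nu(\mu)\varphi_{\lambda^*}(\mu)$. By (3.6) and the unitarity of $u^\lambda$ it is also $d_\lambda e^{tC(\lambda)}$. This is (3.7) for $\lambda^*$. $\square$

## 4. Weights for $t\ge h$

Classically, the radial measure lives on the continuous Weyl chamber, whereas $\nu$ must live on a lattice. The next lemma converts any point of $E$ into a positive lattice measure. The price is exactly $h$ units of time.

The function

$$
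\vartheta(s)=\sum_{\gamma\in P}e^{-h|\gamma-s|^2},\qquad s\in E,
$$

is positive, $P$-periodic and $W$-invariant. For $s\in E$ and $\mu\in P^+$ set

$$
\nu_s(\mu)=\frac{e^{-h(|\rho|^2+|s|^2)}}{\vartheta(s)}\;D(\mu+\rho)\,e^{-h|\mu+\rho|^2}\,\chi_\mu(2hs)>0. \tag{4.1}
$$

**Lemma 4.1.** *For all $s\in E$ and $\lambda\in P^+$,*

$$
\sum_\mu\nu_s(\mu)\,\varphi_\lambda(\mu)=e^{hC(\lambda)}\,\frac{\chi_\lambda(2hs)}{d_\lambda}. \tag{4.2}
$$

*Proof.* By continuity we may assume that $s$ is regular. Put $y=\lambda+\rho$. As $x$ runs over $P_\rho$, the difference $x-y$ runs over $P$. Completing the square therefore gives

$$
\sum_{x\in P_\rho}e^{-h|x|^2+2h(x,s+y)}=\vartheta(s)\,e^{h|s+y|^2}.
$$

Antisymmetrize in $s$, and fold the sum onto the dominant chamber:

$$
\sum_{\mu\in P^+}e^{-h|\mu+\rho|^2}A(\mu+\rho,s)\,A(\mu+\rho,y)=\vartheta(s)\,e^{h(|s|^2+|y|^2)}A(y,s).
$$

In view of (2.3) and Weyl's character formula, this is (4.2). $\square$

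**Proposition 4.2.** *Every $t\ge h$ is admissible. For $t=h$ one may take*

$$
\nu(\mu)=\nu_\rho(\mu)=\mathrm{const}\cdot d_\mu^2\,q^{C(\mu)}. \tag{4.3}
$$

*For $t=h+\sigma$ with $\sigma>0$ one may take*

$$
\nu(\mu)=\int_E\nu_s(\mu)\,p(s)\,ds,\qquad p(s)=\mathrm{const}\cdot D(s)\,D(hs/\sigma)\,e^{-h^2|s|^2/\sigma}, \tag{4.4}
$$

*where $p$ is normalized to be a probability density.*

*Proof.* The case $t=h$ is (4.2) with $s=\rho$.

For $\sigma>0$, the two factors $D$ in (4.4) have the same sign, so $p\ge0$. With $y=\lambda+\rho$, Gaussian integration gives

$$
\begin{aligned}
\int_E A(y,s)\,D(hs/\sigma)\,e^{-h^2|s|^2/\sigma}ds
&=\Big(\frac{\pi\sigma}{h^2}\Big)^{l/2}\sum_{w,w'}\operatorname{sgn}(ww')\,e^{\sigma|wy+hw'\rho/\sigma|^2}\\
&=\Big(\frac{\pi\sigma}{h^2}\Big)^{l/2}|W|\,e^{h^2|\rho|^2/\sigma}\,D(y)\,e^{\sigma|y|^2}.
\end{aligned}
$$

Dividing by the value at $y=\rho$, we obtain

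$$
\int_E\chi_\lambda(2hs)\,p(s)\,ds=d_\lambda\, e^{\sigma C(\lambda)}.
$$

Integration of (4.2) against $p$ now yields (3.7). $\square$

## 5. The obstruction for $t<h$

Throughout this section $0<t<h$, and we write $a=h-t$.

*Notation.* For $c>0$ put

$$
\Theta_c(z)=\sum_{\gamma\in P}e^{-c|\gamma|^2+(\gamma,z)},\qquad
\Theta'_c(z)=\sum_{y\in P_\rho}e^{-c|y|^2+(y,z)}=e^{-c|\rho|^2+(\rho,z)}\,\Theta_c(z-2c\rho). \tag{5.1}
$$

For $\gamma\in P$ we have

$$
\Theta_c(z+2c\gamma)=e^{c|\gamma|^2+(\gamma,z)}\,\Theta_c(z), \tag{5.2}
$$

and the same equation holds for $\Theta'_c$. The zero set $Z_c\subset E_{\Bbb C}$ of $\Theta_c$ is invariant under the lattice

$$
\Gamma_c=2cP\oplus2\pi iP^\vee .
$$

To a function $\nu$ on $P^+$ we attach the $W$-antisymmetric function $b$ on $P_\rho$ determined by

$$
\nu(\mu)=e^{-t|\rho|^2}\,d_\mu\,e^{-h|\mu+\rho|^2}\,b(\mu+\rho). \tag{5.3}
$$

**Lemma 5.1.** *A function $\nu\ge0$ satisfies (3.7) if and only if the series $B(z)=\sum_{x\in P_\rho}b(x)e^{(x,z)}$ converges absolutely for all $z\in E_{\Bbb C}$ and*

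$$
B(z)\,\Theta_h(z)=N(z),\qquad\text{where}\quad N(z)=\sum_w\operatorname{sgn}(w)\,\Theta'_a(z+2hw\rho). \tag{5.4}
$$

*In particular, (3.7) has at most one nonnegative solution.*

*Proof.* Assume (3.7), and write $x=\mu+\rho$. Keeping a single term of the sum and using (2.4), we get

$$
\nu(\mu)\le d_\lambda\,e^{tC(\lambda)-2h(\lambda,x)}\qquad\text{for all }\lambda\in P^+ .
$$

Choose $\lambda$ within a bounded distance of $hx/t$. This gives

$$
\nu(\mu)\le\exp\big(-h^2|x|^2/t+O(|x|)\big).
$$

Since $d_\mu\ge1$, it follows that

$$
|b(x)|\le\exp\big(-h(h/t-1)|x|^2+O(|x|)\big).
$$

As $t<h$, the series $B$ converges absolutely everywhere.

Whenever $B$ converges in this way, we may insert (2.3) and (5.3) into (3.7) and unfold the sum over $W$. For $y=\lambda+\rho$, condition (3.7) becomes

$$
\sum_{x\in P_\rho}b(x)\,e^{-h|y-x|^2}=D(y)\,e^{-a|y|^2}.
$$

Both sides are antisymmetric in $y$. So this holds for all $y\in P^++\rho$ if and only if it holds for all $y\in P_\rho$. The two sides are the coefficients of $e^{(y,z)}$ in $B\Theta_h$ and in $N$, respectively. $\square$

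**Lemma 5.2.** *If $t$ is admissible, then*

$$
Z_h+2t\rho\subset Z_a . \tag{5.5}
$$

*Proof.* By (5.2), the function

$$
\Psi(u)=|\Theta'_a(u)|\,e^{-|\operatorname{Re}u|^2/4a}
$$

is $2aP$-periodic. It is therefore bounded on each set $z+E$.

Fix $z\in Z_h$ and a regular dominant $\gamma\in P$. The points $z_k=z+2hk\gamma$, $k\in\Bbb N$, lie in $Z_h$. Hence $N(z_k)=0$ by Lemma 5.1. The term of $N(z_k)$ indexed by $w$ has modulus

$$
\Psi(z_k+2hw\rho)\,e^{|\operatorname{Re}z_k+2hw\rho|^2/4a}.
$$

For $w\ne1$ we have $(\gamma,\rho-w\rho)>0$, so as $k\to\infty$,

$$
|\operatorname{Re}z_k+2hw\rho|^2-|\operatorname{Re}z_k+2h\rho|^2=-8h^2k\,(\gamma,\rho-w\rho)+O(1)\to-\infty .
$$

Consequently $N(z_k)=0$ forces $\Psi(z_k+2h\rho)\to0$.

In the compact group $E/2aP$, the multiples $2hk\gamma$ tend to $0$ along some sequence $k\to\infty$. Hence $\Psi(z+2h\rho)=0$. By (5.1), this says that $\Theta_a(z+2t\rho)=0$. $\square$

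To exploit (5.5) we use three standard facts on abelian varieties [1, Chapters 3 and 4]. Let $X$ have dimension $l$.

- **Decomposition theorem** [1, Theorem 4.3.1]. The divisor of a principal polarization of $X$ is reduced. If it has $r$ components, then $X$ is the polarized product of $r$ principally polarized varieties with irreducible theta divisors, and the components are the pull-backs of these divisors.
- No nonzero translation preserves the divisor of a principal polarization.
- The Euler characteristic of a line bundle $L$ is $(L^l)/l!$. It is multiplied by the degree under pull-back by an isogeny.

**Lemma 5.3.** *Suppose that $l\ge2$ and that $P$ is not an orthogonal sum of two nonzero sublattices. Then, for every $c>0$, the analytic hypersurface $Z_c$ is irreducible. The group of translations preserving it is $\Gamma_c$.*

*Proof.* Write $\Gamma=\Gamma_c$ and $X=E_{\Bbb C}/\Gamma$. Fourier expansion shows that $\Theta_c$ spans the space of $2\pi iP^\vee$-periodic entire functions satisfying (5.2). So it defines a principal polarization of $X$, with Hermitian form proportional to $(z,\bar z')$ and with divisor $Z_c/\Gamma$. This proves the statement on translations.

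*The divisor $Z_c/\Gamma$ is irreducible.* The decomposition theorem gives $\Gamma=\Gamma^1\oplus\dots\oplus\Gamma^r$, where the summands span mutually orthogonal complex subspaces. The summands are determined by the components of the divisor. Complex conjugation preserves $Z_c$ and $\Gamma$, so it permutes them.

Conjugation acts trivially on $\Gamma/2\Gamma$, so it preserves each $\Gamma^i$. For $\gamma\in\Gamma^i$, the vector $\operatorname{Re}\gamma$ then lies both in $\Gamma$ and in the span of $\Gamma^i$, hence in $\Gamma^i$. It follows that

$$
2cP=\bigoplus_i\operatorname{Re}\Gamma^i .
$$

This is an orthogonal sum. Its terms are nonzero, because each $\Gamma^i$ spans a complex subspace. Therefore $r=1$.

*The hypersurface $Z_c$ is irreducible.* By the previous step, $\Gamma$ permutes the irreducible components of $Z_c$ transitively. Let $Y$ be one of them and $\Gamma'$ its stabilizer. The quotient by $\Gamma'$ of the normalization of $Y$ is the normalization of $Z_c/\Gamma$. So $Y/\Gamma'$ is compact.

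Suppose that $\Gamma'$ had infinite index. Then some nonzero real linear form would vanish on $\Gamma'$. It would attain its maximum on $Y$, and so be constant on $Y$ by the maximum principle. Then $Y$ would be a complex affine hyperplane. Since $l\ge2$, a continuous family of translations would preserve the theta divisor, which is impossible.

So $n=[\Gamma:\Gamma']$ is finite. On $E_{\Bbb C}/\Gamma'$, the pull-back of the theta divisor is a sum of $n$ translates of $Y/\Gamma'$. Comparing Euler characteristics, we find that $n$ is an integer multiple of $n^l$. Hence $n=1$. $\square$

**Proposition 5.4.** *Suppose that some $t<h$ is admissible. Then $t=(1-1/m)h$ for an integer $m\ge2$, and $K$ is isomorphic to $SO(2l+1)$, $Sp(l)$ or $SO(2l)$. In the last two cases $m$ is odd.*

*Proof.* Suppose first that $P$ satisfies the hypotheses of Lemma 5.3. Then (5.5) is an inclusion of irreducible hypersurfaces, hence an equality. Their translation groups give $\Gamma_h=\Gamma_a$, contradicting $a<h$.

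So either $l=1$ or $P$ splits orthogonally. A Euclidean lattice has a unique orthogonal decomposition into indecomposable sublattices [10]. The group $W$ permutes the summands, and it does so transitively because it acts irreducibly on $E$.

If there are several summands, some reflection $s$ moves one of them to another. Then $1-s$ is injective on that summand, which must therefore have rank one. In all cases, after rescaling the scalar product, $P=\Bbb Z^l$ with an orthonormal basis $e_1,\dots,e_l$.

Each reflection in $W$ is now a signed permutation. Roots lie in $P$, and coroots are integral on $P$. So every root is of the form $\pm e_i$, $\pm2e_i$ or $\pm e_i\pm e_j$. An irreducible reduced root system of rank $l$ made of such vectors is the standard $B_l$, $C_l$ or $D_l$.

Since $P=\Bbb Z^l$, the group $K$ is $SO(2l+1)$, $Sp(l)$ or $SO(2l)$, respectively. The coordinates of $\rho$ lie in $\Bbb Z+\frac12$ in the first case and in $\Bbb Z$ in the other two.

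We now have $\Theta_c(z)=\prod_i\theta_c(z_i)$, where by Jacobi's triple product

$$
\theta_c(\zeta)=\sum_{k\in\Bbb Z}e^{-ck^2+k\zeta}
=\mathrm{const}\cdot\prod_{j=1,3,5,\dots}(1+e^{-jc+\zeta})(1+e^{-jc-\zeta}), \tag{5.6}
$$

with a positive constant. The zeros of $\theta_c$ are the points of $c(2\Bbb Z+1)+\pi i(2\Bbb Z+1)$.

Apply (5.5) to points whose first coordinate is a zero of $\theta_h$ and whose other coordinates are generic. This gives

$$
(2j+1)h+2t\rho_1\in a(2\Bbb Z+1)\qquad\text{for all }j\in\Bbb Z .
$$

Hence $m=h/a$ is an integer, necessarily at least $2$, and $t=(m-1)a$. Moreover, $m+2(m-1)\rho_1$ is odd. This is automatic if $\rho_1\in\Bbb Z+\frac12$. It means that $m$ is odd if $\rho_1\in\Bbb Z$. $\square$

## 6. The discrete series

Let $K$ and $m$ be as in the conclusion of Proposition 5.4, with $P=\Bbb Z^l$. Thus $a=h/m$ and $t=h-a$. It remains to show that the quotient $N/\Theta_h$ is entire and gives a nonnegative $\nu$.

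In this section $V_\mu$ denotes a representation of the classical group, or of its spin cover. Let $V$ be the vector representation. Let $\Sigma$ be the trivial representation if $m$ is odd, and the spin representation of $\mathfrak{so}(2l+1)$ if $m$ is even. Put

$$
J=\{\,j\ge1:\ j\equiv m \pmod 2,\quad j\ne m,3m,5m,\dots\},
$$

$$
\mathcal F=V_{(m-1)\rho}\otimes\Sigma\otimes\bigwedge\Big(\bigoplus_{j\in J}V[j]\Big). \tag{6.1}
$$

Here $V[j]$ is a copy of $V$ placed in degree $j$, and the first two factors have degree zero. Each homogeneous component $\mathcal F_n$ is a finite-dimensional representation of $K$. For even $m$ this holds because the first two factors are both spinorial.

**Proposition 6.1.** *The time $t=(1-1/m)h$ is admissible. The solution of (3.7) is the probability distribution*

$$
\nu(\mu)=\mathrm{const}\cdot d_\mu\,q^{C(\mu)}\sum_{n\ge0}q^{n/m}\,[\mathcal F_n:V_\mu]. \tag{6.2}
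$$

*Proof.* All constants below are positive. In the series for $\Theta'_a(z+2hw\rho)$, use $h=ma$ and substitute $y=y'+mw\rho$. The new variable runs over $P+(1-m)\rho$, independently of $w$. Hence

$$
N(z)=e^{hm|\rho|^2}\,\delta(mz)\sum_{y'\in P+(1-m)\rho}e^{-a|y'|^2+(y',z)}. \tag{6.3}
$$

By Weyl's formula, $\delta(mz)=\delta(z)\,\chi_{(m-1)\rho}(z)$.

For odd $m$, the sum in (6.3) equals $\prod_i\theta_a(z_i)$. For even $m$, it is the product over $i$ of the functions

$$
\sum_{k\in\Bbb Z+1/2}e^{-ak^2+k\zeta}
=\mathrm{const}\cdot2\cosh(\zeta/2)\prod_{j=2,4,6,\dots}(1+e^{-ja+\zeta})(1+e^{-ja-\zeta})
$$

at $\zeta=z_i$. The product $\prod_i2\cosh(z_i/2)$ is the spin character.

By (5.6), $\theta_h(\zeta)$ is a constant times the product of the factors $1+e^{-ja\pm\zeta}$ with $j=m,3m,5m,\dots$ For either parity of $m$, all these factors occur in (6.3). Thus $B=N/\Theta_h$ is entire, and

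$$
B(z)=\mathrm{const}\cdot\delta(z)\,\chi_{(m-1)\rho}(z)\,\chi_\Sigma(z)
\prod_{j\in J}\prod_{i=1}^l(1+e^{-ja+z_i})(1+e^{-ja-z_i}). \tag{6.4}
$$

The inner product over $i$ equals $\sum_ke^{-jak}\chi_{\wedge^kV}(z)$. For $SO(2l+1)$ this holds after multiplication by the scalar $1+e^{-ja}$, which accounts for the zero weight of $V$. Therefore $B/\delta$ is a positive multiple of the graded character of $\mathcal F$, evaluated at $e^{-a}=q^{1/m}$.

The product (6.4) converges uniformly on compact sets. So its Fourier coefficients are the limits of those of the partial products, and

$$
b(\mu+\rho)=\mathrm{const}\cdot\sum_nq^{n/m}\,[\mathcal F_n:V_\mu]\ge0 .
$$

Since $B$ is entire, its Fourier series converges absolutely everywhere. Lemma 5.1 now shows that (5.3) defines a nonnegative solution of (3.7), which is (6.2). Its total mass is $1$, by (3.7) with $\lambda=0$. $\square$

Propositions 3.4, 4.2, 5.4 and 6.1 together prove the main result.

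**Theorem 6.2.** *Let $K$ be a compact connected Lie group with simple Lie algebra, let $q=e^{-h}$ with $h>0$, and let $t>0$. There is a positive weight on the complex quantum group for which $S_t$ is isometric if and only if one of the following holds:*

*(a) $t\ge h$;*

*(b) $K\cong SO(2l+1)$ and $t=(1-1/m)h$ with an integer $m\ge2$;*

*(c) $K\cong Sp(l)$ or $K\cong SO(2l)$, and $t=(1-1/m)h$ with an odd integer $m\ge3$.*

*In each case the radial weight given by (4.3), (4.4) or (6.2) makes*

$$
S_t:L^2(K_q)\longrightarrow\mathcal H(\nu)
$$

*a unitary isomorphism. In cases (b) and (c) it is the only radial weight with this property.*

For $SU_q(2)$, where $SU(2)=Sp(1)$, the admissible values of $t/h$ are

$$
\tfrac23,\ \tfrac45,\ \tfrac67,\ \dots\qquad\text{and}\qquad[1,\infty).
$$

For $SO_q(3)$ the values $\frac12,\frac34,\frac56,\dots$ occur as well. There is no discrete series for $SU_q(n)$ with $n\ge3$, for $Spin_q(n)$ with $n\ge6$, or for the exceptional groups.

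## 7. Concluding remarks

The transform acts by a scalar on each $\mathcal A_\lambda$, so it commutes with the left and right actions of $\mathcal U$. It therefore restricts to the functions on any quantum flag manifold, and to the sections of homogeneous bundles over it. In particular, a row of $T^\lambda$ spans a copy of $V_\lambda$ made of holomorphic polynomials, and the invariant scalar product on it is given by integration against the weight. Taking adjoints gives antiholomorphic realizations. This holds for all dominant weights and all Lie types. The realization lives on the whole complex quantum group. We have not addressed the question, raised in [15], of minimal commutation relations on the big cell of a single orbit.

The threshold disappears in the classical limit, since a fixed $t$ satisfies $t>h$ for $q$ close to $1$. In the variable $H=hs$, the density $p$ of (4.4) converges as $h\to0$ to a multiple of

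$$
e^{-|H|^2/t}\prod_{\alpha>0}(\alpha,H)\sinh(\alpha,H).
$$

This is the radial part of the heat kernel measure used by Hall. The discrete series lies below $t=h$ and has no classical counterpart.

Lemma 4.1 is not limited to Gaussians. Take any positive measure on $E$ for which the integrals $I_\lambda=\int\chi_\lambda(2hs)$ are finite. Averaging $\nu_s$ over it gives a radial weight with $\|\hat f\|_\nu^2=e^{hC(\lambda)}d_\lambda^{-1}I_{\lambda^*}\|f\|^2$ on $\mathcal A_\lambda$. So the transforms that Hall attaches to general radial measures also have quantum versions.

Two questions remain open here. We have not described all solutions of (3.7) for $t\ge h$. Nor have we determined the admissible times for quantum symmetric spaces, where the characters in (3.7) should be replaced by Macdonald polynomials.

## References

1. C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.
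2. G. Cébron, C.-W. Ho, *Segal–Bargmann transform: the q-deformation*, arXiv:1703.07388.
3. I. Cherednik, *Difference Macdonald–Mehta conjecture*, arXiv:q-alg/9702022.
4. J. S. Christiansen, E. Koelink, *Self-adjoint difference operators and classical solutions to the Stieltjes–Wigert moment problem*, arXiv:math/0504456.
5. V. G. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990), 321–342.
6. P. Etingof, A. Kirillov, Jr., *On Cherednik–Macdonald–Mehta identities*, arXiv:q-alg/9712051.
7. B. C. Hall, *The Segal–Bargmann "coherent state" transform for compact Lie groups*, J. Funct. Anal. 122 (1994), 103–151.
8. B. C. Hall, *Geometric quantization and the generalized Segal–Bargmann transform for Lie groups of compact type*, Comm. Math. Phys. 226 (2002), 233–268.
9. B. Jurčo, P. Šťovíček, *Coherent states for quantum compact groups*, Comm. Math. Phys. 182 (1996), 221–251.
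10. M. Kneser, *Zur Theorie der Kristallgitter*, Math. Ann. 127 (1954), 105–106.
11. M. Lassalle, *Séries de Laurent des fonctions holomorphes dans la complexification d'un espace symétrique compact*, Ann. Sci. École Norm. Sup. 11 (1978), 167–210.
12. H. Lee, C. Voigt, *On the complexification of q-deformations of compact semisimple Lie groups*, arXiv:2610.23236.
13. P. Podleś, S. L. Woronowicz, *Quantum deformation of Lorentz group*, Comm. Math. Phys. 130 (1990), 381–431.
14. H. Rossi, M. Vergne, *Analytic continuation of the holomorphic discrete series of a semi-simple Lie group*, Acta Math. 136 (1976), 1–59.
15. P. Šťovíček, *Antiholomorphic representations for orthogonal and symplectic quantum groups*, J. Algebra 184 (1996).
16. C. Voigt, R. Yuncken, *Complex Semisimple Quantum Groups and Representation Theory*, Lecture Notes in Math. 2264, Springer, 2020.
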